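\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bX}{\mathbb{X}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\iso}{\xrightarrow{\sim}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Qcoh}{Qcoh}
\DeclareMathOperator{\id}{id}

\title{Tensor stable sheaves as points of a torsor}
\author{Claude}
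\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give a short proof of Abdelgadir-Chan's theorem that a separated quasi-projective stack with a faithful sum of line bundles is its own tensor stable moduli stack. The key observation is that tensor stability data is a module structure over the functions on a torsor. The total space of this torsor has no stabilisers, and a tensor stable skyscraper sheaf is just a point of it. The proof needs neither quasi-projectivity nor a hypothesis on the generating sheaf. Finally, we show that it extends to stacks with non-abelian stabilisers.
\end{abstract}

\maketitle

\section{Introduction}

A variety is the moduli space of its own skyscraper sheaves. The reason is that an algebra can only act on a line through a character, so a sheaf with a one-dimensional space of sections and finite support sits at a single reduced point. Calabrese-Groechenig \cite{CG} made this the basis of a proof of Gabriel's reconstruction theorem for separated algebraic spaces. For a Deligne-Mumford stack $\bX$ the abelian category of sheaves is not enough, as it cannot tell $B\mu_2$ from a pair of points. What must one add to a skyscraper sheaf to turn it into a point of $\bX$?

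This is the \emph{tautological moduli problem}. Building on Chan-Lerner's \cite{CL}, Abdelgadir-Chan \cite{AC} answer it as follows. Fix line bundles $\cL_1,\ldots,\cL_s$ on $\bX$. Their \emph{tensor stable moduli stack} $\bM^{\cL_1,\ldots,\cL_s}$ parametrises families $\cS$ of skyscraper sheaves together with commuting isomorphisms $\phi_i \colon \cL_i \otimes \cS \iso \cS \otimes \cN_i$, where the $\cN_i$ are line bundles on the base $T$ of the family. Our goal is a simple proof of their recovery theorem, which is the first theorem of \cite{AC} and is proved in Section~5 there. The precise form is Theorem~\ref{thm:main} below.

\begin{theorem}[Abdelgadir-Chan] \label{thm:intro}
If the stabilisers of a separated quasi-projective stack $\bX$ act faithfully on the fibres of $\oplus_i \cL_i$, then $\bX \simeq \bM^{\cL_1,\ldots,\cL_s}$.
\end{theorem}

The proof is quickly summarised. Let $Q \to \bX \times T$ be the torsor of isomorphisms $\cL_i \iso \cN_i$. Commuting automorphisms make a module over Laurent polynomials, so $(\cS,\phi_i)$ is the same thing as a sheaf on $Q$. Faithfulness says that $Q$ has no stabilisers, and the skyscraper condition says that this sheaf has length one over $T$. It therefore sits on a section of $Q \to T$. By definition, such a section is a point $x \in \bX(T)$ with isomorphisms $x^*\cL_i \simeq \cN_i$.

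The proof in \cite{AC} works instead with graded modules over a $\mathbb{Z}^s$-graded algebra on the coarse moduli space. It builds a map $\bM^{\cL_1,\ldots,\cL_s} \to \bX$ in three stages: a torsor on $T$, a map to the coarse space, and an equivariant lift. The last stage relies on the theory of shift-compatible endomorphisms in \cite[Section~3]{C12}. The checks that the outcome is a morphism of stacks, and that it inverts the tautological map, are omitted. Here one section of $Q$ replaces all three stages, and those checks reduce to the fact that a section is determined by its image. We use no result of \cite{AC} or \cite{C12}, and no gradings, Morita theory or cohomological affineness.

Several of our ingredients are old. The untwisted form of $Q$, its affineness over the coarse space, and the use of the projection formula in Lemma~\ref{lem:graph} are in \cite{AC}. That a faithful bundle has a frame bundle without stabilisers is standard, see \cite{EHKV}. The argument with an algebra acting on a line bundle appears in \cite[Section~2]{CG}, and is used in \cite{AC} to get the map to the coarse space. Lemma~\ref{lem:module} is a multiplicative form of the spectral correspondence \cite{BNR}; for torsion line bundles on curves the idea goes back to Narasimhan-Ramanan \cite{NR}. Our contribution is to apply this correspondence first, so that the argument for varieties can be run on $Q$.

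This also gives a little more. We can drop quasi-projectivity, as well as the condition imposed in \cite{AC} on a summand of the generating sheaf. In Section~\ref{sec:nonabelian} we allow the $\cL_i$ to have higher rank, which removes the restriction to abelian stabilisers. We do not revisit the later sections of \cite{AC}, which concern representations of quivers.

\subsubsection*{Notation and conventions}
The ground field $k$ is algebraically closed and has characteristic $0$. Throughout, $\bX$ is a separated Deligne-Mumford stack of finite type over $k$, so its diagonal $\Delta$ is finite. Vector bundles have constant positive rank. A vector bundle $\cV$ on $\bX$ is \emph{faithful} if $\operatorname{Aut}(x)$ acts faithfully on $x^*\cV$ for all $x \in \bX(k)$. A test scheme $T$ is any $k$-scheme, and coherent means finitely presented. We write $\pi \colon \bX \times T \to T$ for the projection. In a product $\cV \otimes_{\bX} \cS \otimes_T \cE$, the outer factors are understood to be pulled back to $\bX \times T$ from $\bX$ and $T$.

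\section{Background: Deligne-Mumford stacks}

We list here the three standard facts on which the proof rests.

\begin{enumerate}
\item[(F1)] There is a coarse moduli space $c \colon \bX \to X$, and $X$ is a separated algebraic space of finite type \cite{KM}. It has an \'etale cover by affine schemes $X'$ such that $\bX \times_X X' \simeq [U/G]$, where $U$ is finite over $X'$ and $G$ is a finite group \cite[Theorem~11.3.1]{Ol}.
\item[(F2)] If a finite group $G$ acts freely on $\Spec A$, then $[\Spec A/G] \simeq \Spec A^G$ \cite[Tag~03BM]{St}.
\item[(F3)] Affineness of a morphism $q$ of algebraic stacks can be checked \'etale locally on the target. If $q$ is affine, then $q_*$ identifies quasi-coherent sheaves on the source with quasi-coherent $q_*\cO$-modules. It is exact, commutes with arbitrary base change and satisfies the projection formula.
\end{enumerate}

\section{Skyscraper sheaves and graphs}

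In this section, we recall skyscraper sheaves and check that every point of $\bX$ gives one. Fix a non-empty collection $\sV$ of vector bundles on $\bX$.

\begin{definition} \label{def:sky}
A \emph{family of skyscraper sheaves} over $T$, relative to $\sV$, is a coherent sheaf $\cS$ on $\bX \times T$ which is flat over $T$ and satisfies the following.
\begin{enumerate}
\item[(S1)] It is annihilated by the ideal of some closed subspace $Z \subseteq X \times T$ which is finite over $T$.
\item[(S2)] For each $\cV \in \sV$, the sheaf $\pi_*(\cV^{\vee} \otimes_{\bX} \cS)$ is locally free of the same rank as $\cV$.
\end{enumerate}
\end{definition}

\begin{remark} \label{rem:sky}
In \cite[Section~3]{AC}, the stack $\bX$ is quasi-projective, so it has a generating sheaf $\cG = \oplus \cG_i$. This is a vector bundle such that $\cG \otimes c^*c_*(\cG^\vee \otimes \cF) \to \cF$ is onto for all quasi-coherent $\cF$. In place of (S1), one asks there that $\cH = (c \times \id)_*(\cG^{\vee} \otimes_{\bX} \cS)$ have support finite over $T$. The two conditions agree. Indeed, an ideal of $\cO_{X \times T}$ which kills $\cS$ kills $\cH$, and the converse holds because $\cG \otimes_{\bX} (c \times \id)^*\cH \to \cS$ is onto (take $T$ affine and let $\cF$ be the push forward of $\cS$ to $\bX$). Thus the families in the stack $\bM_{\cG-\mathrm{Sky}}$ of \cite{AC} are those for $\sV = \{\cG_i\}$, and the families in $\bM_{\mathrm{Sky}}$ are those where $\sV$ consists of all vector bundles.
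\end{remark}

For $x \in \bX(T)$, the graph $\Gamma_x = (x,\id) \colon T \to \bX \times T$ is the base change of $\Delta$ along $\id \times x$, so it is affine. Given a line bundle $\cK$ on $T$, the projection formula reads
\begin{equation} \label{eq:proj}
\cV \otimes_{\bX} \Gamma_{x*}\cK \otimes_T \cE \simeq \Gamma_{x*}(x^*\cV \otimes \cK \otimes \cE).
\end{equation}

\begin{lemma} \label{lem:graph}
The sheaf $\Gamma_{x*}\cK$ is a family of skyscraper sheaves.
\end{lemma}

\begin{proof}
It equals $(\id \times x)^*\Delta_*\cO_{\bX} \otimes_T \cK$, so is coherent. It is flat over $T$ since the right hand side of (\ref{eq:proj}) is exact in $\cE$. For (S1), let $Z$ be the graph of $c \circ x$. For (S2), apply $\pi_*$ to (\ref{eq:proj}) to get $\pi_*(\cV^{\vee} \otimes_{\bX} \Gamma_{x*}\cK) \simeq x^*\cV^{\vee} \otimes \cK$.
\end{proof}

\section{Tensor stability data as a module structure}

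In this section, we recall the tensor stable moduli stack and interpret its objects as sheaves on a torsor. Fix line bundles $\cL_1,\ldots,\cL_s$ on $\bX$.

Let $\cS$ be a quasi-coherent sheaf on $\bX \times T$ and $\cN = (\cN_1,\ldots,\cN_s)$ be line bundles on $T$. By \emph{tensor stability data} on $\cS$ with values in $\cN$, we mean isomorphisms
$$\phi_i \colon \cL_i \otimes_{\bX} \cS \iso \cS \otimes_T \cN_i$$
which commute in the following sense. For all $i,j$, the composite
\begin{equation} \label{eq:commute}
\phi_{ij} \colon \cL_i \otimes \cL_j \otimes_{\bX} \cS \xrightarrow{1 \otimes \phi_j} \cL_i \otimes_{\bX} \cS \otimes_T \cN_j \xrightarrow{\phi_i \otimes 1} \cS \otimes_T \cN_i \otimes \cN_j
\end{equation}
agrees with $\phi_{ji}$ under the flips $\cL_i \otimes \cL_j \simeq \cL_j \otimes \cL_i$ and $\cN_i \otimes \cN_j \simeq \cN_j \otimes \cN_i$. For line bundles, the case $i=j$ is automatic.

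\begin{definition} \label{def:M}
Let $\widetilde{\bM}(T)$ be the groupoid of triples $(\cS,\cN,\phi)$, where $\cS$ is a family of skyscraper sheaves and $\phi$ is tensor stability data with values in $\cN$. An arrow $(\alpha,\nu) \colon (\cS,\cN,\phi) \to (\cS',\cN',\phi')$ consists of isomorphisms $\alpha \colon \cS \to \cS'$ and $\nu_i \colon \cN_i \to \cN_i'$ such that
\begin{equation} \label{eq:arrow}
\phi_i' \circ (1 \otimes \alpha) = (\alpha \otimes \nu_i) \circ \phi_i .
\end{equation}
The \emph{tensor stable moduli stack} $\bM_{\sV}^{\cL_1,\ldots,\cL_s}$ is the rigidification of $\widetilde{\bM}$. That is, we divide the sheaves of arrows by the group $\bG_m$ which rescales $\alpha$, and then stackify.
\end{definition}

\begin{remark} \label{rem:M}
This is the stack of \cite[Section~4]{AC} written out. There one first rigidifies the stack of skyscraper sheaves, then takes the fixed point stacks of the $\cL_i \otimes_{\bX} -$ in turn, and finally requires the $\phi_i$ to commute exactly. Locally on $T$, an object of the result is a family $\cS$ with commuting isomorphisms $\phi_i \colon \cL_i \otimes_{\bX} \cS \to \cS$, each given up to a unit of $\cO_T$. An arrow is locally an isomorphism $\alpha$, given up to a unit, such that (\ref{eq:arrow}) holds for some units $\nu_i$. These $\nu_i$ are unique, since $\cO_T$ acts faithfully on $\cS$ by (S2). Hence the evident functor from our stack to theirs is locally essentially surjective and is bijective on sheaves of arrows, so is an equivalence.
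\end{remark}

Given $T$ and $\cN$, let
$$q \colon Q \longrightarrow \bX \times T$$
be the $\bG_m^s$-torsor which parametrises isomorphisms from the pullback of $\cL_i$ to the pullback of $\cN_i$ for $i = 1,\ldots,s$. The morphism $q$ is affine, and $Q$ carries universal isomorphisms $\tau_i \colon \cL_i|_Q \to \cN_i|_Q$. For $\cF \in \Qcoh(Q)$, the projection formula turns $q_*(\tau_i \otimes 1_{\cF})$ into an isomorphism $\phi_i \colon \cL_i \otimes_{\bX} q_*\cF \to q_*\cF \otimes_T \cN_i$.

\begin{lemma} \label{lem:module}
The functor $\cF \mapsto (q_*\cF,\phi)$ is an equivalence from $\Qcoh(Q)$ to the category of quasi-coherent sheaves on $\bX \times T$ with tensor stability data with values in $\cN$.
\end{lemma}

\begin{proof}
By (F3), we must show that the construction is a bijection from $q_*\cO_Q$-module structures on a sheaf $\cS$ to tensor stability data on $\cS$, and that a map of sheaves respects the former exactly when it respects the latter. Both claims are \'etale local on $\bX \times T$, so we may trivialise the $\cL_i$ and $\cN_i$. Then $q_*\cO_Q = \cO[\tau_1^{\pm 1},\ldots,\tau_s^{\pm 1}]$ and $\phi_i$ is multiplication by $\tau_i$. A module over this algebra is precisely a sheaf with $s$ commuting automorphisms.
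\end{proof}

By the definition of $Q$, a section of $Q \to T$ is a pair $\sigma = (x,\nu)$, where $x \in \bX(T)$ and $\nu_i \colon x^*\cL_i \iso \cN_i$. We have $q\sigma = \Gamma_x$ and $\sigma^*\tau_i = \nu_i$. So for a line bundle $\cK$ on $T$, the equivalence of the lemma sends
\begin{equation} \label{eq:dictionary}
\sigma_*\cK \longmapsto \big(\Gamma_{x*}\cK,\ (1 \otimes \nu_i) \circ \phi_i^x\big),
\end{equation}
where $\phi_i^x \colon \cL_i \otimes_{\bX} \Gamma_{x*}\cK \iso \Gamma_{x*}\cK \otimes_T x^*\cL_i$ is the isomorphism given by (\ref{eq:proj}). Taking $\cN_i = x^*\cL_i$ and $\nu_i = \id$ shows in particular that the $\phi_i^x$ commute.

\begin{example}
Let $\bX = B\mu_n$, let $\cL_1$ be the standard character and let $T = \Spec k$. Then $Q = [\bG_m/\mu_n] = \Spec k[\tau^{\pm n}]$. The pair $(\cS,\phi)$ corresponds to the space of invariants $\cS^{\mu_n}$, on which $\tau^n$ acts by $\phi^n$. When $\cS$ is the regular representation this space is a line, and we get the point $\phi^n \in k^{\times}$ of $Q$. Rescaling $\cN_1$ by $\lambda$ multiplies this point by $\lambda^n$. There is thus one orbit, and its stabiliser is $\mu_n$.
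\end{example}

\section{Tautological moduli problem}

In this section, we prove Theorem~\ref{thm:intro}. We need two lemmas, the first of which is the only place where faithfulness is used.

\begin{lemma} \label{lem:affine}
If $\oplus_i \cL_i$ is faithful, then $Q \to X \times T$ is affine. In particular, $Q$ is an algebraic space which is separated over $T$.
\end{lemma}

\begin{proof}
Locally on $T$ the $\cN_i$ are trivial, and then $Q$ comes by base change from the case $T = \Spec k$. In that case, (F1) lets us assume that $X$ is affine and $\bX = [U/G]$ with $U$ affine. Then $Q = [W/G]$, where $W = Q \times_{\bX} U$ is an affine scheme of finite type. An automorphism of a $k$-point $(x,\nu)$ of $Q$ is an automorphism of $x$ which preserves each $\nu_i$. It therefore acts trivially on each $x^*\cL_i$, so is the identity. Thus for $1 \neq g \in G$ the fixed scheme $W^g$ has no $k$-points, and is empty. The action is free, and $Q$ is affine by (F2).
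\end{proof}

The second lemma says that any one vector bundle detects length one. It can be skipped if $\cO_{\bX} \in \sV$.

\begin{lemma} \label{lem:rank}
Let $R \to B$ be a map of commutative rings, $M$ a $B$-module and $E$ a finitely generated projective $B$-module of constant rank $r \geq 1$. If $E \otimes_B M$ is locally free of rank $r$ over $R$, then $M$ is an invertible $R$-module.
\end{lemma}

\begin{proof}
The evaluation map $E^{\vee} \otimes_B E \to B$ is onto, so finitely many functionals give a surjection $E^n \to B$, which splits. Hence $M$ is a summand of $(E \otimes_B M)^n$ and is finitely generated projective over $R$. To find its rank, we may base change so that $R$ is a field. Then $B$ acts on $M$ through a finite dimensional quotient, over which $E$ becomes free of rank $r$. Thus $E \otimes_B M \simeq M^r$ and $\dim M = 1$.
\end{proof}

\begin{theorem} \label{thm:main}
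Let $\bX$ be a separated Deligne-Mumford stack of finite type, $\cL_1,\ldots,\cL_s$ be line bundles whose direct sum is faithful, and $\sV$ be any non-empty collection of vector bundles on $\bX$. Then $x \mapsto (\Gamma_{x*}\cO_T, (x^*\cL_i), \phi^x)$ defines an isomorphism
$$\bX \iso \bM_{\sV}^{\cL_1,\ldots,\cL_s},$$
under which the universal sheaf is $\Delta_*\cO_{\bX}$.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:graph} gives functors
$$\Phi \colon \bX(T) \times B\bG_m(T) \longrightarrow \widetilde{\bM}(T), \qquad (x,\cK) \longmapsto (\Gamma_{x*}\cK, (x^*\cL_i), \phi^x).$$
They commute with base change by (F3), and take scalar automorphisms of $\cK$ to scalar automorphisms of $\Gamma_{x*}\cK$. Since rigidifying $\bX \times B\bG_m$ gives $\bX$, it suffices to show that $\Phi$ is an equivalence for each $T$.

\smallskip
\emph{Essential surjectivity.} Let $(\cS,\cN,\phi) \in \widetilde{\bM}(T)$ and let $\cF$ be the corresponding sheaf on $Q$. Choose $Z$ as in (S1). Its ideal kills $\cS = q_*\cF$, so $\cF$ is a sheaf on the closed subspace $Q_Z = Q \times_{X \times T} Z$. The composite $p \colon Q_Z \to Z \to T$ is affine by Lemma~\ref{lem:affine}. For $\cV \in \sV$ we have
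$$p_*(\cV^{\vee}|_{Q_Z} \otimes \cF) \simeq \pi_*(\cV^{\vee} \otimes_{\bX} \cS).$$
So (S2) and Lemma~\ref{lem:rank}, applied over the affine opens of $T$, show that $\cK := p_*\cF$ is a line bundle. Its module structure is therefore a map of $\cO_T$-algebras
$$p_*\cO_{Q_Z} \longrightarrow \mathcal{E}nd_T(\cK) = \cO_T .$$
This map is a section $\sigma = (x,\nu) \colon T \to Q_Z \subseteq Q$, and by construction $\sigma_*\cK \simeq \cF$. By (\ref{eq:dictionary}), the last isomorphism gives an arrow $(\alpha,\nu) \colon \Phi(x,\cK) \to (\cS,\cN,\phi)$.

\smallskip
\emph{Full faithfulness.} Take objects $(x,\cK)$ and $(x',\cK')$. An arrow between them, or between their images, determines isomorphisms $\nu_i \colon x^*\cL_i \to x'^*\cL_i$, and $\Phi$ respects this. We may therefore fix $\nu$ and compare the arrows lying over it. Form $Q$ using $\cN_i = x'^*\cL_i$, and consider its sections $\sigma = (x,\nu)$ and $\sigma' = (x',\id)$.

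By the definition of $Q$, an arrow $(x,\cK) \to (x',\cK')$ over $\nu$ is a pair of isomorphisms $\sigma \to \sigma'$ and $\cK \to \cK'$. As $Q$ is an algebraic space, the first of these is simply an equality of sections. By (\ref{eq:dictionary}), an arrow $\Phi(x,\cK) \to \Phi(x',\cK')$ over $\nu$ is an isomorphism $\sigma_*\cK \to \sigma'_*\cK'$, and $\Phi$ acts on arrows by push forward.

Now $Q \to T$ is separated, so $\sigma$ and $\sigma'$ are closed immersions. Their images are the scheme-theoretic supports of $\sigma_*\cK$ and $\sigma'_*\cK'$, and a section is determined by its image. Hence if $\sigma \neq \sigma'$, both sets of arrows are empty. If $\sigma = \sigma'$, they are in bijection because push forward along a closed immersion is fully faithful.
\end{proof}

By Remarks~\ref{rem:sky} and~\ref{rem:M}, taking $\bX$ quasi-projective and $\sV = \{\cG_i\}$ gives $\bX \simeq \bM_{\cG-\mathrm{Sky}}^{\cL_1,\ldots,\cL_s}$ for every generating sheaf $\cG = \oplus \cG_i$. This contains the theorem of \cite[Section~5]{AC}, which assumes further that some $\cG_i$ is the pullback of a bundle on $X$ twisted by a monomial in the $\cL_j^{\pm 1}$. Taking $\sV$ to be all vector bundles gives the same statement for $\bM_{\mathrm{Sky}}$.

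\section{An extension: non-abelian stabilisers} \label{sec:nonabelian}

A sum of line bundles can only be faithful if all stabilisers are abelian. Here we let the $\cL_i$ be vector bundles. Definition~\ref{def:M} still makes sense if we take $\cN_i$ to be a vector bundle of the same rank as $\cL_i$. Note that the condition on (\ref{eq:commute}) is now a genuine restriction when $i=j$ as well.

\begin{theorem}
Theorem~\ref{thm:main} holds for vector bundles $\cL_1,\ldots,\cL_s$ whose direct sum is faithful.
\end{theorem}

\begin{proof}
Define $Q$ as before. It is now a torsor under a product of general linear groups, so $q$ is still affine and of finite type. The ranks of the $\cL_i$ entered only in the local computation in Lemma~\ref{lem:module}, which we now redo.

After trivialising, $\tau_i$ is a matrix of indeterminates, and $q_*\cO_Q$ is the polynomial algebra on all the entries with each $\det \tau_i$ inverted. Likewise, $\phi_i$ is a square matrix of endomorphisms of $\cS$. The condition on (\ref{eq:commute}) says that every entry of $\phi_i$ commutes with every entry of $\phi_j$. It remains to see that a matrix $\phi$ with commuting entries is invertible if and only if $\det \phi$ is.

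If $\det \phi$ is invertible, use the adjugate. Conversely, suppose $\phi$ is invertible. An endomorphism which commutes with all entries of $\phi$ commutes with all entries of $\phi^{-1}$. Applying this first to the entries of $\phi$ and then to those of $\phi^{-1}$, we see that all of them lie in one commutative ring. Hence $\det \phi \cdot \det \phi^{-1} = 1$.
\end{proof}

Each fibre of a generating sheaf contains every irreducible representation of the stabiliser \cite[Section~5]{OS}, so generating sheaves are faithful. Thus every separated quasi-projective stack is a tensor stable moduli stack in this wider sense.

\end{document}
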